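\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\pM}{{\partial M}}
\newcommand{\n}{\nabla}
\newcommand{\tiln}{\widetilde{\nabla}}
\newcommand{\grg}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[The equivariant APS formula in the non-product case]{A short proof of the equivariant APS formula in the non-product case}
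\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 19K56, 58J28}

\begin{abstract}
Braverman and Maschler extended Goette's delocalized equivariant Atiyah--Patodi--Singer formula to Dirac operators with no product structure near the boundary. We give a short proof of this extension. It needs neither a family of Dirac bundles nor a transgression form in the interior of the manifold. It also shows that the boundary term can be computed from any equivariant primitive of an explicit form on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Atiyah, Patodi and Singer \cite{aps} expresses the index of a Dirac operator on a compact manifold with boundary through an interior integral and an $\eta$-invariant. It requires the geometry to be a product near the boundary. If this requirement is dropped, a local boundary term has to be added, see Grubb \cite{grb}. For the geometric operators, Gilkey \cite{gil} identified this term as the integral of a transgression form.

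Now let a compact Lie group $G$ act on all the data. In the product case Donnelly \cite{don} proved a fixed point formula for the equivariant index. Goette \cite{goe} proved a delocalized formula, which extends the Kirillov formula of Berline and Vergne \cite[Ch.~8]{bgv} and involves an infinitesimal equivariant $\eta$-invariant. Liu and Ma \cite{lm} later realized this invariant, originally a formal power series, as a function near the origin of the Lie algebra $\grg$.

Braverman and Maschler \cite[Theorem~6.3]{bm} removed the product assumption from Goette's formula. Most of their work goes into two constructions. The first is a deformation of the given Dirac bundle to a product one, where the obstacle is the non-linearity of the Clifford relation \cite[\S5 and Appendix~A]{bm}. The second is a transgression of the relative Chern form for a varying Clifford action, glued over the whole manifold from local spinor bundles \cite[\S6.2]{bm}.

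In this paper we prove their theorem without these constructions. We use two observations instead.

First, trivialize the Dirac bundle $\E$ near the boundary by parallel transport. Then the given Clifford action and the product one have \emph{the same image} $\V\subset\End(\E)$. Every linear isomorphism $T^*M\to\V$ is a Clifford action for some metric. So we can patch the two actions linearly with a cut-off function and read off the metric afterwards. The Dirac operator changes by a small operator plus a compact one, and its index is unaffected.

Second, the theorem assumes that the vector field generated by $X\in\grg$ has no zeros on the boundary. In \cite{bm} this serves only to apply Goette's formula. But it also makes the constant function $1$ equivariantly exact on the collar. This reduces the comparison of the two interior integrals to one line, valid for every transgression form on the boundary at once.

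As in \cite{bm}, the analytic inputs are the Fredholm property of the boundary problem and Goette's theorem for the product case. We state both and do not reprove them. No result of \cite{bm} is used.

The general plan of comparing with a product structure goes back to Gilkey \cite{gil}. Besides \cite{bm}, it was recently used for Donnelly's formula by Islam and Ronge \cite{ir}. Changing the metric while keeping the Clifford module fixed is an idea of Bourguignon and Gauduchon \cite{bg}; see \cite{bgm} for its relation to parallel transport. The primitive of $1$ is the form from the localization theorem of Berline and Vergne \cite{bv}. Kalkman \cite{kal} used it on manifolds with boundary, and Goette \cite{goe} used it to compare his $\eta$-invariant with Donnelly's.

Sections~\ref{S:index}--\ref{S:product} contain the definitions and the standard facts needed to state the theorem. The two observations are carried out in Sections~\ref{S:model} and~\ref{S:general}, and the main result is Theorem~\ref{T:main}. Section~\ref{S:complements} contains two complements.

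\section{The boundary value problem}\label{S:index}

In this section we fix the notation and define the index. Throughout, $(M,g)$ is a compact oriented Riemannian manifold of even dimension $n$, with boundary $\pM$. A compact Lie group $G$ acts on $M$, preserving the metric and the orientation.

\subsection{Dirac bundles}
Let $\E=\E^+\oplus\E^-$ be a graded Hermitian $G$-bundle over $M$, and put $E=\E|_\pM$. \emph{All connections on $\E$ and on $E$ are understood to be $G$-invariant, Hermitian and grading-preserving.}

A \emph{Clifford action} is an equivariant linear bundle map $c:T^*M\to\End(\E)$ with odd skew-adjoint values such that $c(\xi)^2=-|\xi|_g^2$. A connection $\n^\E$ is a \emph{Clifford connection} if $[\n^\E,c(\xi)]=c(\n^{g}\xi)$, where $\n^g$ is the Levi-Civita connection. We call $(g,c,\n^\E)$ a \emph{Dirac structure}, and $\E$ with this structure an \emph{equivariant Dirac bundle}. Its Dirac operator is $D=c\circ\n^\E$. We fix such a structure.

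\subsection{The collar}\label{SS:collar}
Let $u\ge0$ be the distance to $\pM$. The normal geodesics identify a neighborhood $U$ of $\pM$ with $\pM\times[0,a)$. Let $\pi:U\to\pM$ be the projection. Since $G$ acts by isometries,
\begin{equation}\label{E:action}
	\ell\cdot(y,u)\ =\ (\ell\cdot y,u),\qquad \ell\in G,\ (y,u)\in U.
\end{equation}
The product decomposition of $U$ gives $T^*U=\pi^*(T^*M|_\pM)$. Parallel transport for $\n^\E$ along the normal geodesics gives $\E|_U=\pi^*E$, compatibly with the grading, the Hermitian metric and the action of $G$.

\subsection{The boundary operator}
Equip $T^*M|_\pM=T^*\pM\oplus\RR\,du$ with the sum $\n^\partial$ of the Levi-Civita connection of $\pM$ and the trivial connection. A \emph{boundary connection} is a connection $\tiln$ on $E$ such that $[\tiln,c(\xi)]=c(\n^\partial\xi)$ for all sections $\xi$ of $T^*M|_\pM$. It defines the operator
\begin{equation}\label{E:A}
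	A\ =\ \sum_{j=1}^{n-1}c_\partial(e^j)\,\tiln_{e_j}
	\quad\text{on } C^\infty(\pM,E^+),
	\qquad c_\partial(\xi):=-c(du)\,c(\xi),
\end{equation}
where $e_j$ and $e^j$ are dual frames on $\pM$. It is elliptic, self-adjoint and $G$-invariant. The operators \eqref{E:A} are the \emph{admissible boundary operators} of \cite[Definition~6.2]{bm}.

\subsection{The index}\label{SS:index}
Let $P$ be the spectral projection of $A$ for $[0,\infty)$, and put
\[
	H^1_A\ =\ \big\{\,s\in H^1(M,\E^+):\ P(s|_\pM)=0\,\big\}.
\]
Since $A$ is self-adjoint with principal symbol $c(du)^{-1}c(\xi)$, the operator
\begin{equation}\label{E:Fredholm}
	D^+:\ H^1_A\ \longrightarrow\ L^2(M,\E^-)
\end{equation}
is Fredholm, and its kernel and cokernel do not change if only smooth sections are used \cite{grb,bb}. The \emph{equivariant index} $\ind_\ell(D,A)$ is the trace of $\ell\in G$ on the kernel minus its trace on the cokernel.

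\section{The equivariant characteristic forms}\label{S:forms}

In this section we recall the forms that enter the index formula, following \cite[Chs.~7, 8]{bgv}. We write them in terms of the image of $c$ rather than $c$ itself.

\subsection{The image of the Clifford action}\label{SS:V}
Put
\[
	\V\ :=\ c(T^*M)\ \subset\ \End(\E).
\]
This real $G$-bundle is oriented by $c$. It has a Euclidean metric, determined without reference to $c$ by $vw+wv=-2\langle v,w\rangle$. For an oriented orthonormal frame $v_1,\dots,v_n$ and a skew-symmetric $S\in\End(\V)$ set
\[
	\Gamma\ =\ i^{n/2}v_1\cdots v_n,\qquad
	\lambda(S)\ =\ \frac14\sum_k v_k\,(Sv_k).
\]
The endomorphism $\lambda(S)$ is even and skew-adjoint, and it commutes with $\Gamma$. The identity $[vv',w]=2\langle v,w\rangle v'-2\langle v',w\rangle v$ gives
\begin{equation}\label{E:lambda}
	[\lambda(S),w]\ =\ Sw,\qquad w\in\V.
\end{equation}

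A connection $\n$ on $\E$ or on $E$ is called a \emph{$\V$-connection} if the induced connection on endomorphisms preserves $\V$. The resulting connection $\n^\V=[\n,\,\cdot\,]$ on $\V$ is metric, as one sees by differentiating $v^2=-|v|^2$. Hence $\Gamma$ and $\lambda$ are parallel. Convex combinations of $\V$-connections are $\V$-connections. Boundary connections are $\V$-connections, and a Clifford connection is precisely a $\V$-connection with $\n^\V=c\circ\n^g\circ c^{-1}$.

\subsection{The equivariant differential}
For $X\in\grg$ let $X_M(x)=\frac{d}{dt}\big|_{t=0}e^{-tX}x$, and put $d_X=d-\iota_{X_M}$. This is an odd derivation of the algebra of differential forms, with $d_X^2=-\calL_{X_M}$. It commutes with pull-back to $\pM$, because $X_M$ is tangent to $\pM$. The integral of a form means the integral of its top degree part, so Stokes' theorem gives
\begin{equation}\label{E:Stokes}
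	\int_M d_X\omega\ =\ \int_\pM\omega,\qquad \int_\pM d_X\omega'\ =\ 0
\end{equation}
for all forms $\omega$ on $M$ and $\omega'$ on $\pM$.

\subsection{The integrand}
The \emph{equivariant curvature} of an invariant connection $\n$ on a $G$-bundle is $\Omega(\n)=(\n-\iota_{X_M})^2+\calL_X$, where $\calL_X$ is the infinitesimal action of $X$. For a $\V$-connection $\n$ put
\[
	R\ =\ \Omega(\n^\V),\qquad F\ =\ \Omega(\n)-\lambda(R).
\]
Let $f(z)=\frac12\log\frac{z/2}{\sinh(z/2)}$, and let $\Str_{\E/\calS}(\cdot)=2^{-n/2}\Str(\Gamma\,\cdot)$ be the relative supertrace. For small $X$ define
\[
	\hat A(\n)=\exp\Tr f(R),\qquad
	\ch(\n)=\Str_{\E/\calS}\,e^{-F},\qquad
	\alpha(\n)=\hat A(\n)\wedge\ch(\n).
\]
We suppress the dependence on $X$. Thus $\alpha(\n^\E)$ is the usual integrand $\hat A_\grg(g)(X)\ch_\grg(\E/\calS)(X)$. The construction commutes with pull-back to the boundary: $\alpha(\n)|_\pM=\alpha(\n|_\pM)$.

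\subsection{The Chern--Weil formula}
Let $\n_t$, $0\le t\le1$, be a smooth path of $\V$-connections on $\E$ or on $E$. Put $b_t=\dot\n_t-\lambda(\dot\n^\V_t)$ and
\begin{gather}
	T\hat A=\int_0^1\hat A(\n_t)\wedge\Tr\big[\dot\n_t^\V f'(R_t)\big]\,dt,\qquad
	T\!\ch=-\int_0^1\Str_{\E/\calS}\big[b_t\,e^{-F_t}\big]\,dt,\notag\\
	T\alpha\ =\ T\hat A\wedge\ch(\n_1)\ +\ \hat A(\n_0)\wedge T\!\ch.\label{E:Talpha}
\end{gather}

\begin{Lemma}\label{L:CW}
The forms $\hat A(\n_t)$ and $\ch(\n_t)$ are $d_X$-closed, and
\[
	d_X T\alpha\ =\ \alpha(\n_1)-\alpha(\n_0).
\]
\end{Lemma}

\begin{proof}
By the equivariant Chern--Weil theorem \cite[Theorem~7.7]{bgv} for the bundle $\V$, the form $\hat A(\n_t)$ is closed and $d_XT\hat A=\hat A(\n_1)-\hat A(\n_0)$.

The same argument applies to $\ch$. Write $\delta_t=\n_t-\iota_{X_M}$. The definition of $\Omega$ gives $[\delta_t,\Omega(\n_t)]=0$ and $\frac{d}{dt}\Omega(\n_t)=[\delta_t,\dot\n_t]$, and likewise for $\n_t^\V$. As $\lambda$ is parallel and independent of $t$, subtraction gives $[\delta_t,F_t]=0$ and $\dot F_t=[\delta_t,b_t]$. Since $\Gamma$ is parallel, invariant and commutes with $\lambda(R_t)$, it commutes with $F_t$. Hence $d_X\ch(\n_t)=0$ and
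\[
	\frac{d}{dt}\ch(\n_t)
	\ =\ -\Str_{\E/\calS}\big([\delta_t,b_t]\,e^{-F_t}\big)
	\ =\ -d_X\Str_{\E/\calS}\big(b_t\,e^{-F_t}\big).
\]
Integrate over $t$ and apply the Leibniz rule to \eqref{E:Talpha}.
\end{proof}

\section{The index formula in the product case}\label{S:product}

In this section we state Goette's theorem.

\subsection{The product structure}\label{SS:cylinder}
With the identifications of Subsection~\ref{SS:collar}, a boundary connection $\tiln$ defines a Dirac structure on $\E|_U=\pi^*E$, namely
\begin{equation}\label{E:cylinder}
	\bar g\ =\ g^{\pM}+du^2,\qquad \bar c\ =\ \pi^*(c|_\pM),\qquad \bar\n\ =\ \pi^*\tiln,
\end{equation}
where $g^\pM$ is the induced metric of $\pM$. On sections of $\E^+$ its Dirac operator is $\bar c(du)(\partial_u+A)$.

\subsection{Goette's theorem}
Put $A_X=A-\frac14c_\partial(X_M)$, where vectors and covectors are identified by the metric, and $H_X=A_{-X}^2+\calL_X$. The \emph{infinitesimal equivariant $\eta$-invariant} and its reduced version are
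\[
	\eta_X(A)=\int_0^\infty\Tr\big(A_{X/t}\,e^{-tH_{X/t}}\big)\frac{dt}{\sqrt{\pi t}},
	\qquad
	\tilde\eta_X(A)=\frac{\eta_X(A)+\Tr\big(e^{-X}|_{\ker A}\big)}{2}.
\]

\begin{Theorem}[Goette \cite{goe}]\label{T:Goette}
Suppose that $(g,c,\n^\E)$ agrees with \eqref{E:cylinder} near $\pM$. If $X\in\grg$ is small and $X_M$ vanishes nowhere on $\pM$, then
\begin{equation}\label{E:Goette}
	\ind_{e^{-X}}(D,A)\ =\ (2\pi i)^{-n/2}\int_M\alpha(\n^\E)\ -\ \tilde\eta_X(A).
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{goe} the invariant $\eta_X$ is a formal power series, and \eqref{E:Goette} is read accordingly. By \cite[Theorem~0.1 and Remarks~0.3, 0.4]{lm}, $\eta_X$ is a function on a ball about $0\in\grg$, analytic on each line through $0$, and \eqref{E:Goette} is an equality of numbers near $0$ on each such line. By analyticity it then holds on a ball. Our proof works with either reading.
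\end{Remark}

\section{A product model of a Dirac bundle}\label{S:model}

In this section we replace the given Dirac structure by one to which Theorem~\ref{T:Goette} applies. The construction does not involve $X$.

\begin{Proposition}\label{P:model}
Let $\tiln$ be a boundary connection and let $A$ be the operator \eqref{E:A}. There is a Dirac structure $(g^\circ,c^\circ,\n^\circ)$ on $\E$, with Dirac operator $D^\circ$, such that
\begin{enumerate}
\item[(i)] $c^\circ$ is an orientation-preserving isomorphism of $T^*M$ onto $\V$;
\item[(ii)] $(g^\circ,c^\circ,\n^\circ)$ equals $(\bar g,\bar c,\bar\n)$ near $\pM$, and equals $(g,c,\n^\E)$ outside a compact subset of $U$;
\item[(iii)] $\ind_\ell(D^\circ,A)=\ind_\ell(D,A)$ for all $\ell\in G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $\n^\E$ preserves $\V$, so does its parallel transport. Hence the identification $\E|_U=\pi^*E$ gives
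\[
	\V|_U\ =\ \pi^*(\V|_\pM).
\]
Therefore $\bar c$ takes values in $\V$, and $\bar\n$ is a $\V$-connection over $U$.

Let $\varepsilon>0$ be small. Choose a smooth function $\chi=\chi(u)$ with values in $[0,1]$, equal to $1$ near $u=0$ and supported in $[0,\varepsilon)$. It is $G$-invariant by \eqref{E:action}. Put
\begin{equation}\label{E:patch}
	c^\circ\ =\ (1-\chi)\,c+\chi\,\bar c,\qquad
	\n'\ =\ (1-\chi)\,\n^\E+\chi\,\bar\n.
\end{equation}

\emph{The Clifford action.} As $\bar c=c$ along $\pM$, we have $\sup|c^\circ-c|=O(\varepsilon)$. So for small $\varepsilon$ the map $c^\circ:T^*M\to\V$ satisfies (i). Define an invariant metric $g^\circ$ by $|\xi|_{g^\circ}=|c^\circ(\xi)|$. Then $c^\circ$ is a Clifford action for $g^\circ$.

\emph{The connection.} The difference
\[
	S\ =\ c^\circ\circ\n^{g^\circ}\circ(c^\circ)^{-1}\ -\ (\n')^\V
\]
of two invariant metric connections on $\V$ is an invariant $1$-form with skew-symmetric values. By \eqref{E:lambda},
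\[
	\n^\circ\ =\ \n'+\lambda(S)
\]
is a Clifford connection for $(g^\circ,c^\circ)$. Near $\pM$ the triple $(g^\circ,c^\circ,\n')$ equals $(\bar g,\bar c,\bar\n)$, and off the support of $\chi$ it equals $(g,c,\n^\E)$. Both are Dirac structures, so $S=0$ in these regions. This proves (ii).

\emph{The index.} We have
\[
	D^\circ-D\ =\ (c^\circ-c)\circ\n^\E\ +\ c^\circ\circ(\n^\circ-\n^\E).
\]
Regard both terms as operators $H^1_A\to L^2(M,\E^-)$, with the norms defined by $g$ and $\n^\E$. The first has norm $O(\varepsilon)$. The second is a bundle map, hence is compact by Rellich's lemma. The set of Fredholm operators is open and is stable under compact perturbations. So for small $\varepsilon$ the whole segment from \eqref{E:Fredholm} to $(D^\circ)^+$ consists of Fredholm operators. They commute with $G$, and their index on each isotypic component is constant along the segment. This proves (iii).
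\end{proof}

\section{The index formula in the general case}\label{S:general}

In this section we prove the theorem of Braverman and Maschler. We fix a boundary connection $\tiln$.

\subsection{Transgression forms}\label{SS:transgression}

\begin{Definition}
A \emph{transgression form} is any differential form $T$ on $\pM$ such that
\begin{equation}\label{E:T}
	d_XT\ =\ \alpha(\n^\E)\big|_\pM-\alpha(\tiln).
\end{equation}
\end{Definition}

The boundary integrand of \cite{bm} is an example. It is attached to an \emph{admissible deformation}. This is a path of Dirac structures $(g_t,c_t,\n^\E_t)$ with $c_t=c$ along $\pM$, which is the given structure at $t=1$ and is a product near the boundary at $t=0$, with $\n^\E_0|_\pM=\tiln$. Since $c_t=c$ along $\pM$, the restrictions $\n_t=\n^\E_t|_\pM$ form a path of $\V$-connections on $E$ from $\tiln$ to $\n^\E|_\pM$. By Lemma~\ref{L:CW}, the form $T\alpha$ of this path satisfies \eqref{E:T}.

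This $T\alpha$ is the pull-back to $\pM$ of the form denoted by $T\alpha_\grg(\n^\E,\n^\E_0)(X)$ in \cite[\S6.4]{bm}. Indeed, that form is also given by \eqref{E:Talpha}, with the same $T\hat A$. Its $T\!\ch$ is the usual Chern transgression of the connections $\n^W_t$ in a local splitting $E=\calS\otimes W$, $\n_t=\n_t^\calS\otimes1+1\otimes\n_t^W$, where $\calS$ is a spinor bundle. In such a splitting $b_t=1\otimes\dot\n^W_t$ and $F_t=1\otimes\Omega(\n_t^W)$, so the two definitions agree.

\subsection{The main theorem}

\begin{Theorem}\label{T:main}
Let $\E$ be an equivariant Dirac bundle over $M$, with Clifford connection $\n^\E$ and Dirac operator $D$. Let $A$ be the boundary operator defined by a boundary connection $\tiln$. Suppose that $X\in\grg$ is small and that $X_M$ vanishes nowhere on $\pM$. Then transgression forms exist, and each transgression form $T$ satisfies
\begin{equation}\label{E:main}
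	\ind_{e^{-X}}(D,A)\ =\
	(2\pi i)^{-n/2}\left[\int_M\alpha(\n^\E)-\int_\pM T\right]\ -\ \tilde\eta_X(A).
\end{equation}
In particular, \eqref{E:main} holds with $T=T\alpha_\grg(\n^\E,\n^\E_0)(X)$ for every admissible deformation with $\n^\E_0|_\pM=\tiln$.
\end{Theorem}

\begin{Remark}
The last assertion is \cite[Theorem~6.3]{bm}. We do not need to know that admissible deformations exist. They do: replace $\chi$ by $(1-t)\chi$ in \eqref{E:patch}, and define the metric and the connection as before.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(g^\circ,c^\circ,\n^\circ)$ be given by Proposition~\ref{P:model}. By part (i) its index integrand is $\alpha(\n^\circ)$. Parts (ii), (iii) and Theorem~\ref{T:Goette} give
\begin{equation}\label{E:model index}
	\ind_{e^{-X}}(D,A)\ =\ \ind_{e^{-X}}(D^\circ,A)\ =\
	(2\pi i)^{-n/2}\int_M\alpha(\n^\circ)\ -\ \tilde\eta_X(A).
\end{equation}
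Put $\beta=\alpha(\n^\E)-\alpha(\n^\circ)$. This form is $d_X$-closed. By (ii) it has compact support in $U$, and $\beta|_\pM$ is the right hand side of \eqref{E:T}. It remains to show that $T$ exists and that $\int_M\beta=\int_\pM T$.

By \eqref{E:action}, the field $X_M$ has no zeros on the whole of $U$. Let $\theta=g(X_M,\cdot)$. The even form $d_X\theta=d\theta-|X_M|^2$ is invertible on $U$, since its degree zero part vanishes nowhere. It is $d_X$-closed, since $\calL_{X_M}\theta=0$. Hence the odd form $\nu=\theta\wedge(d_X\theta)^{-1}$ satisfies $d_X\nu=1$, and therefore
\begin{equation}\label{E:homotopy}
	\omega\ =\ d_X(\nu\wedge\omega)+\nu\wedge d_X\omega
\end{equation}
for every form $\omega$ on $U$ or on $\pM$. Taking $\omega=\beta$ shows that $(\nu\wedge\beta)|_\pM$ is a transgression form. For an arbitrary transgression form $T$, apply \eqref{E:homotopy} to $\beta$ and to $T$, and use \eqref{E:Stokes}:
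\begin{equation}\label{E:key}
	\int_M\beta\ =\ \int_M d_X(\nu\wedge\beta)\ =\ \int_\pM\nu\wedge\beta
	\ =\ \int_\pM\nu\wedge d_XT\ =\ \int_\pM T.
\end{equation}
Together with \eqref{E:model index} this proves \eqref{E:main}. The last assertion follows from Subsection~\ref{SS:transgression}.
\end{proof}

\section{Two complements}\label{S:complements}

In this section we record two consequences of the argument.

\subsection{A special boundary condition}
Let $S=c\circ(\n^\partial-\n^g|_\pM)\circ c^{-1}$. By \eqref{E:lambda}, $\tiln=\n^\E|_\pM+\lambda(S)$ is a boundary connection. It is the one studied in \cite[\S7]{bm}. Along the segment from $\tiln$ to $\n^\E|_\pM$ we have $b_t=0$, so $\ch(\tiln)=\ch(\n^\E)|_\pM$ by the proof of Lemma~\ref{L:CW}. Thus \eqref{E:main} holds with
\[
	T\ =\ T\hat A\wedge\ch(\n^\E)\big|_\pM,
\]
where $T\hat A$ may be any form on $\pM$ with $d_XT\hat A=\hat A(\n^\E)|_\pM-\hat A(\tiln)$. This recovers the formula of \cite[\S7.3]{bm}.

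\subsection{Zeros on the boundary}
Let $\tiln$ be any boundary connection, and let $T$ be the form \eqref{E:Talpha} of the segment from $\tiln$ to $\n^\E|_\pM$. For this $T$, formula \eqref{E:main} holds for all small $X$, even if $X_M$ has zeros on $\pM$.

Indeed, Liu and Ma \cite[Remark~0.4]{lm} prove \eqref{E:Goette} with no condition on the zeros, so \eqref{E:model index} remains valid. By Proposition~\ref{P:model}(i), the segment from $\n^\circ$ to $\n^\E$ consists of $\V$-connections over all of $M$, and its form \eqref{E:Talpha} pulls back to $T$ on the boundary. Lemma~\ref{L:CW} and \eqref{E:Stokes} then give $\int_M\beta=\int_\pM T$ in place of \eqref{E:key}.

\end{document}
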